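\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{url}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\po}{\preceq}
\newcommand{\I}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}

\title{Increasing test functions and exponential ergodicity of order--preserving Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

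\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Butkovsky and Scheutzow (2020) that an order--preserving Markov semigroup with a Lyapunov function and the swap property is exponentially ergodic in the Wasserstein distance. The proof rests on two pointwise inequalities and uses no stopping times, coupled trajectories or gluing. It also shows that one of the original assumptions can be dropped.
\end{abstract}

\section{Introduction}

The purpose of this article is to simplify the proof of the general ergodic theorem for order--preserving Markov processes due to Butkovsky and Scheutzow \cite[Theorems~2.3 and 2.4]{BS}. In that theorem the usual small set condition is replaced by a swap condition: from a sublevel set of a Lyapunov function, the process reaches each of two sets $A\po B$ with probability bounded away from zero. Neither mixing in total variation nor the Feller property is required. This makes the theorem suitable for SPDEs with very degenerate noise, and it was applied in \cite{BS} to reaction--diffusion equations driven by a single Brownian motion. The framework was carried over to singular SPDEs in \cite{GT}.

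The original proof runs two independent copies of the process until they become ordered. An exponential moment of this time is obtained from Dynkin's formula and a decomposition into excursions. The processes are then killed on the event that they have not become ordered, and Strassen's theorem and several applications of the gluing lemma produce three random elements $X\po Y\po\widetilde X$, ordered with high probability, of which the outer two have the same law. The argument given in \cite{BS} for the existence of the invariant measure contained an error, which was corrected in \cite{BSC}.

A second line of work, going back to \cite{DF,BL}, studies monotone chains in the Kolmogorov (or Bhattacharya) distance, which tests measures against increasing functions. Foss and Scheutzow \cite{FS} bound this distance by concatenating couplings. The result closest to our Proposition~\ref{P:contr} is due to Kamihigashi and Stachurski \cite[Theorem~3.1]{KS24}, who obtain quantitative bounds under a drift condition and a local order mixing condition. They select an order--maximal Markov coupling measurably, count its visits to a sublevel set by a supermartingale, and apply the strong Markov property at these visits. Their bound does not concern the Wasserstein distance. The completeness and stability theorems \cite[Theorem~4.1]{KS19} and \cite[Theorem~3.1]{KS26} assume that order intervals are compact, which is false in $L_2$.

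We also work with the Kolmogorov distance, but we do not couple processes. Our first inequality, \eqref{key1}, expresses the fact that an increasing function satisfies $f(u)-f(v)\le0$ on $A\times B$. Integrated once, it gives a strict contraction in one time step. This is an adaptation of the proof of Harris' theorem by Hairer and Mattingly \cite{HM}: the weight $1+\beta V(x)+\beta V(y)$ and the idea of contracting a weighted oscillation are theirs, and the one--step use of splitting is familiar from \cite{DF,BL}. Our second inequality, \eqref{key2}, bounds the cost by the increment of a single bounded increasing function and two error terms. Integrated once, it bounds the Wasserstein distance by a power of the Kolmogorov distance. It replaces the three--element construction of \cite{BS}, from which we keep the idea of estimating distances by increments of an increasing function. Apart from basic facts on weak convergence, the only result we quote is Strassen's theorem, in the same form as in \cite{BS}.

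Section~\ref{S:2} contains the statements. Section~\ref{S:3} compares the two distances and involves no dynamics. The contraction estimate and the main results are proved in Section~\ref{S:4}.

\medskip
\noindent\textbf{Convention on constants.} The letter $C$ stands for finite positive constants, possibly different at each occurrence, that do not depend on time or on the initial conditions.

\section{The framework and the main results}\label{S:2}

Let $(E,\rho)$ be a complete separable metric space, and let $\po$ be a partial order on $E$ whose graph $\{(x,y)\colon x\po y\}$ is closed. We write $\cP(E)$ for the Borel probability measures on $E$ and $\mu(f)$ for $\int f\,d\mu$. The notation $A\po B$ means that $u\po v$ for all $u\in A$, $v\in B$. Let $(P_t)_{t\ge0}$ be a Markov transition function on $E$, acting on functions by $f\mapsto P_tf$ and on measures by $\mu\mapsto\mu P_t$. For a measurable cost $c\colon E\times E\to[0,1]$ put
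\[
W_c(\mu,\nu):=\inf \E\, c(X,Y),
\]
the infimum being over all couplings, that is, pairs $(X,Y)$ with $X\sim\mu$ and $Y\sim\nu$. The cost need not be symmetric. Recall that $W_{\rho\wedge1}$ is a complete metric on $\cP(E)$ which metrizes weak convergence \cite[Theorems~6.9 and 6.18]{Vil}.

\begin{Definition}
\begin{enumerate}[(i)]
\item A function $f$ is \emph{increasing} if $x\po y$ implies $f(x)\le f(y)$, and a set is increasing if its indicator is. The class of measurable increasing functions $E\to[0,1]$ is denoted by $\cI$.
\item The transition function is \emph{order--preserving} if $P_t\cI\subset\cI$ for all $t\ge0$.
\item The \emph{Kolmogorov distance} between $\mu,\nu\in\cP(E)$ is
\[
D(\mu,\nu):=\sup_{f\in\cI}|\mu(f)-\nu(f)|.
\]
\end{enumerate}
\end{Definition}

Since $f=\int_0^1\I(f>s)\,ds$ for $f\in\cI$, the last supremum may be restricted to indicators of increasing Borel sets.

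The following two statements are \cite[Theorems~2.3 and 2.4]{BS}, the second one with an assumption removed.

\begin{Theorem}\label{T:main}
Let $V\colon E\to[0,\infty)$, $\phi\colon E\to\R$ and $d\colon E\times E\to[0,\infty)$ be measurable. Assume that
\begin{enumerate}[label={\rm(\arabic*)}]
\item $(P_t)_{t\ge0}$ is order--preserving;
\item for some $\gamma,K>0$,
\begin{equation}\label{lyap}
P_tV(x)\le V(x)-\gamma\int_0^tP_sV(x)\,ds+Kt,\qquad t\ge0,\ x\in E;
\end{equation}
\item $d(x,y)\le\phi(y)-\phi(x)$ whenever $x\po y$;
\item $M(x):=\sup_{t\ge0}P_t\phi^2(x)$ is finite for every $x\in E$;
\item there are Borel sets $A\po B$ and $\eps\in(0,1)$ such that $P_1(x,A)>\eps$ and $P_1(x,B)>\eps$ whenever $V(x)\le4K/\gamma$.
\end{enumerate}
Then for every $\theta>0$ one can find $C,\lambda>0$ such that for all $x,y\in E$ and $t\ge0$
\begin{equation}\label{res1}
W_{d\wedge1}(P_t(x,\cdot),P_t(y,\cdot))\le C(1+V(x)+V(y))^\theta(1+M(x))^\theta e^{-\lambda t}.
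\end{equation}
\end{Theorem}

\begin{Theorem}\label{T:inv}
In addition to {\rm(1)--(5)}, assume that
\begin{enumerate}[label={\rm(\arabic*)},start=6]
\item $\rho\le d^{\delta}$ for some $\delta\in(0,1]$.
\end{enumerate}
Then $(P_t)_{t\ge0}$ has exactly one invariant probability measure $\pi$, and for every $\theta>0$ one can find $C,\lambda>0$ such that for all $x\in E$ and $t\ge0$
\begin{equation}\label{res2}
W_{\rho\wedge1}(P_t(x,\cdot),\pi)\le C(1+V(x))^\theta e^{-\lambda t}.
\end{equation}
\end{Theorem}

\begin{proof}[Outline of the proof]
Conditions (1), (2) and (5) give exponential decay of $D(P_t(x,\cdot),P_t(y,\cdot))$ (Proposition~\ref{P:contr}). Condition (3) gives $W_{d\wedge1}(\mu,\nu)\le(7+\mu(\phi^2))D(\mu,\nu)^{2/3}$ (Lemma~\ref{L:comp}). Together with (4), these two facts are Theorem~\ref{T:main}. Under (6) the transition probabilities therefore have a weak limit. They converge to it in $D$ as well (Lemma~\ref{L:lsc}), and this makes the limit invariant.
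\end{proof}

\begin{Remark}
In \cite[Theorem~2.4]{BS} it is also assumed that $M^\kappa\le C(1+V)$ for some $\kappa>0$. We do not need this. In fact, the proof of Theorem~\ref{T:inv} uses the finiteness of $M$ at just one point.
\end{Remark}

\section{Stochastic domination and distance between measures}\label{S:3}

We start from the classical coupling characterization of stochastic domination.

\begin{Proposition}[Strassen \cite{Str}; see {\cite[Theorem~1]{KKO}}]\label{P:str}
Let $\mu,\nu$ be finite Borel measures of equal mass on a Polish space with a closed partial order. If $\mu(U)\le\nu(U)$ for all increasing Borel sets $U$, then some measure concentrated on $\{(x,y)\colon x\po y\}$ has marginals $\mu$ and $\nu$.
\end{Proposition}

The next lemma is also known, see \cite[Theorem~11]{Str} and \cite[Theorem~3.1]{KS19}. We include its deduction from Proposition~\ref{P:str}.

\begin{Lemma}\label{L:str}
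Any $\mu,\nu\in\cP(E)$ have a coupling $(X,Y)$ with $\P(X\not\po Y)\le D(\mu,\nu)$.
\end{Lemma}

\begin{proof}
Put $\eta:=D(\mu,\nu)$ and adjoin to $E$ two isolated points, a least element $\bot$ and a greatest element $\top$. A nonempty proper increasing subset of the new space contains $\top$ but not $\bot$. Hence Proposition~\ref{P:str} applies to $\mu+\eta\delta_\bot$ and $\nu+\eta\delta_\top$. Let $\Lambda$ be the restriction to $E\times E$ of the resulting measure. Its mass is at least $(1+\eta)-2\eta$, so its marginals are $\mu-\mu'$ and $\nu-\nu'$, where $\mu',\nu'$ are nonnegative measures of the same mass $m\le\eta$. Take $\Lambda+m^{-1}\mu'\otimes\nu'$ as the law of $(X,Y)$, omitting the second term if $m=0$.
\end{proof}

We now come to the comparison of the two distances.

\begin{Lemma}\label{L:comp}
Assume condition {\rm(3)}. If $\mu,\nu\in\cP(E)$ and $\mu(\phi^2)<\infty$, then
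\begin{equation}\label{comp}
W_{d\wedge1}(\mu,\nu)\le\bigl(7+\mu(\phi^2)\bigr)D(\mu,\nu)^{2/3}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $R\ge1$ and $h:=(\phi\vee(-R))\wedge2R$. By (3) the function $\phi$ is increasing, so $(h+R)/(3R)\in\cI$. For all $x,y\in E$ we have
\begin{equation}\label{key2}
d(x,y)\wedge1\le h(y)-h(x)+4R\,\I(x\not\po y)+\I(|\phi(x)|>R).
\end{equation}
Indeed, if $x\not\po y$, the right--hand side is at least $-3R+4R\ge1$. If $x\po y$ and $|\phi(x)|>R$, it is at least $1$ because $h$ is increasing. If $x\po y$ and $|\phi(x)|\le R$, it equals $(\phi(y)\wedge2R)-\phi(x)\ge(\phi(y)-\phi(x))\wedge R$, and (3) applies.

Put $\eta:=D(\mu,\nu)\le1$. Integrating \eqref{key2} against the coupling of Lemma~\ref{L:str} and using Chebyshev's inequality, we obtain
\[
W_{d\wedge1}(\mu,\nu)\le3R\eta+4R\eta+R^{-2}\mu(\phi^2).
\]
Take $R=\eta^{-1/3}$, or let $R\to\infty$ if $\eta=0$.
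\end{proof}

\begin{Example}
The exponent $2/3$ in \eqref{comp} cannot be increased. On $\R$ with the usual order, take $d(x,y)=|x-y|$, $\phi(x)=x$ and
\[
\mu=(1-n^{-2})\delta_0+n^{-3}\sum_{k=1}^n\delta_{2k},\qquad
\nu=(1-n^{-2})\delta_0+n^{-3}\sum_{k=1}^n\delta_{2k+1}.
\]
Then $\mu(\phi^2)\le4$, $D(\mu,\nu)=n^{-3}$ and $W_{d\wedge1}(\mu,\nu)=n^{-2}$.
\end{Example}

The last lemma takes the place of the Feller property. It is a standard regularity argument, in the spirit of the proof that stochastic domination survives weak limits \cite{KKO}. We claim no novelty for it or for the existence of $\pi$ without continuity assumptions, for which see \cite{BSC} and, in related settings, \cite{KS19,FS}.

\begin{Lemma}\label{L:lsc}
If $\nu_n\to\nu$ weakly and $D(\mu,\nu_n)\le\eta$ for all $n$, then $D(\mu,\nu)\le\eta$.
\end{Lemma}

\begin{proof}
Let $U$ be an increasing Borel set and let $F\subset U$ be compact. The set $G:=\{y\colon x\po y\text{ for some }x\in F\}$ is increasing and $F\subset G\subset U$. It is closed, since $F$ is compact and the order is closed. By the Portmanteau theorem,
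\[
\mu(F)\le\mu(G)\le\limsup_{n\to\infty}\nu_n(G)+\eta\le\nu(G)+\eta\le\nu(U)+\eta.
\]
Inner regularity gives $\mu(U)\le\nu(U)+\eta$. Reversing the order does not change $D$ (replace $f$ by $1-f$), so the same bound holds for $E\setminus U$. Thus $|\mu(U)-\nu(U)|\le\eta$.
\end{proof}

\section{Proofs}\label{S:4}

\subsection{Contraction on increasing functions}

Put $b:=K/\gamma$. We use condition (2) only through its usual Gronwall consequence
\begin{equation}\label{drift}
P_tV\le e^{-\gamma t}V+(1-e^{-\gamma t})b,\qquad t\ge0.
\end{equation}
Here is a derivation that needs no regularity in time. By \eqref{lyap} we have $P_uV\le V+Ku$ for all $u$, whence $P_sV\ge P_\tau V-K\tau$ for $0\le s\le\tau$. Inserting this in \eqref{lyap} at time $\tau$ gives $P_\tau V\le qV+K\tau$ with $q:=(1+\gamma\tau)^{-1}$. For $\tau=t/n$, iteration yields $P_tV\le q^nV+(1+\gamma\tau)(1-q^n)b$, and \eqref{drift} follows as $n\to\infty$.

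\begin{Proposition}\label{P:contr}
Assume {\rm(1)}, {\rm(2)} and {\rm(5)}, and put
\[
a:=1-e^{-\gamma},\qquad\beta:=\frac{\eps^2}{4b},\qquad r:=1-\frac{a\eps^2}{6}\in(0,1).
\]
Then for all $\mu,\nu\in\cP(E)$ and $t\ge0$
\begin{equation}\label{contr}
D(\mu P_t,\nu P_t)\le r^{\lfloor t\rfloor}\bigl(1+\beta\mu(V)+\beta\nu(V)\bigr).
\end{equation}
\end{Proposition}

\begin{proof}
Let $w(x,y):=1+\beta V(x)+\beta V(y)$. For $f\in\cI$ denote by $[f]$ the least $c\ge0$ such that $f(u)-f(v)\le c\,w(u,v)$ for all $u,v\in E$. Clearly $[f]\le1$. We show that
\begin{equation}\label{onestep}
[P_1f]\le r[f],\qquad f\in\cI.
\end{equation}
Since $f(u)-f(v)\le0$ on $A\times B$ and $w\ge1$, we have
\begin{equation}\label{key1}
f(u)-f(v)\le[f]\bigl(w(u,v)-\I_A(u)\I_B(v)\bigr),\qquad u,v\in E.
\end{equation}
Fix $x,y\in E$ and put $S:=V(x)+V(y)$. Integrate \eqref{key1} against $P_1(x,du)P_1(y,dv)$. By \eqref{drift}, the integral of $w$ is at most $w(x,y)-a\beta(S-2b)$. By (5), the integral of $\I_A(u)\I_B(v)$ is at least $\eps^2\ge4ab\beta$ if $S\le4b$. Therefore
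\[
P_1f(x)-P_1f(y)\le[f]\Bigl(w(x,y)-a\beta\bigl(S-2b+4b\,\I(S\le4b)\bigr)\Bigr).
\]
Both for $S\le4b$ and for $S>4b$ we have $S-2b+4b\,\I(S\le4b)\ge(S+2b)/3$. Moreover, $\beta(S+2b)=\beta S+\eps^2/2\ge\eps^2w(x,y)/2$. This proves \eqref{onestep}.

By (1) we may iterate \eqref{onestep}, starting from $P_{t-\lfloor t\rfloor}f\in\cI$. We get
\[
P_tf(x)-P_tf(y)\le r^{\lfloor t\rfloor}w(x,y),\qquad f\in\cI,\ x,y\in E.
\]
Integration against $\mu\otimes\nu$ and against $\nu\otimes\mu$ gives \eqref{contr}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Lemma~\ref{L:comp} and Proposition~\ref{P:contr} give
\[
W_{d\wedge1}(P_t(x,\cdot),P_t(y,\cdot))\le C(1+M(x))(1+V(x)+V(y))\,r^{2t/3}.
\]
The left--hand side is at most $1$, so it does not exceed its own power with exponent $\theta\wedge1$. This is \eqref{res1} with $\lambda=\frac23(\theta\wedge1)|\log r|$.
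\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:inv}]
By (6), Jensen's inequality and Lemma~\ref{L:comp}, whenever $\mu(\phi^2)<\infty$,
\begin{equation}\label{comprho}
W_{\rho\wedge1}(\mu,\nu)\le W_{d\wedge1}(\mu,\nu)^\delta\le\bigl(7+\mu(\phi^2)\bigr)^\delta D(\mu,\nu)^{2\delta/3}.
\end{equation}

\textbf{Step 1: the limit.} Fix once and for all $z\in E$ and put $\mu_t:=P_t(z,\cdot)$. By \eqref{drift}, $\mu_s(V)\le V(z)+b$ for all $s$. Hence \eqref{contr}, applied to $\delta_x$ and $\mu_s$, yields
\begin{equation}\label{cauchy}
D(P_t(x,\cdot),\mu_{t+s})\le C(1+V(x))r^t,\qquad x\in E,\ s,t\ge0.
\end{equation}
Taking $x=z$ and using \eqref{comprho} with $\mu_t(\phi^2)\le M(z)$, we see that $(\mu_t)$ is Cauchy in $W_{\rho\wedge1}$ as $t\to\infty$. So it converges weakly to some $\pi\in\cP(E)$. By Lemma~\ref{L:lsc} we can let $s\to\infty$ in \eqref{cauchy}:
\begin{equation}\label{Dlimit}
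D(P_t(x,\cdot),\pi)\le C(1+V(x))r^t,\qquad x\in E,\ t\ge0.
\end{equation}
In particular, $P_tf(x)\to\pi(f)$ for all $x\in E$ and $f\in\cI$.

\textbf{Step 2: the rate.} For $N>0$ the function $\phi^2\wedge N$ is the sum of the increasing function $(\phi^+)^2\wedge N$ and the decreasing function $(\phi^-)^2\wedge N$. Thus $\pi(\phi^2\wedge N)=\lim_{t\to\infty}\mu_t(\phi^2\wedge N)\le M(z)$, and so $\pi(\phi^2)\le M(z)$. Now \eqref{comprho} gives
\begin{equation}\label{pi}
W_{\rho\wedge1}(\pi,\nu)\le C\,D(\pi,\nu)^{2\delta/3},\qquad\nu\in\cP(E).
\end{equation}
Combining this with \eqref{Dlimit} and passing to the power $\theta\wedge1$ as before, we obtain \eqref{res2}.

\textbf{Step 3: invariance and uniqueness.} By \eqref{pi}, a probability measure that agrees with $\pi$ on $\cI$ equals $\pi$. If $f\in\cI$ and $s\ge0$, then $P_sf\in\cI$, and by Step~1
\[
(\pi P_s)(f)=\pi(P_sf)=\lim_{t\to\infty}P_{t+s}f(z)=\pi(f).
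\]
So $\pi$ is invariant. If $\pi'$ is any invariant probability measure and $f\in\cI$, then $\pi'(f)=\pi'(P_tf)\to\pi(f)$ by bounded convergence. Hence $\pi'=\pi$.
\end{proof}

\end{document}
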